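\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theequation}{e\,\arabic{section}.\arabic{equation}}

\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\uK}{\underline{K}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}

\title{A short proof of the classification\\ of monomorphisms from $C(X)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a compact metric space. A theorem of H.~Lin says that $KL$ and
traces determine a unital monomorphism from $C(X)$ into a unital simple
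$C^*$-algebra of tracial rank zero, up to approximate unitary equivalence.
We give a short proof of this theorem, of its quantitative form, and of its
form for almost multiplicative maps. The main step is a greedy construction
of an exact common summand for two homomorphisms into an ultraproduct.
The proof uses no finite dimensional approximation of the target. It applies
to every unital simple $C^*$-algebra with real rank zero, stable rank one and
strict comparison of projections by traces, whatever its trace simplex.
\end{abstract}

\section{Introduction}

Let $h_1$ and $h_2$ be unital monomorphisms from $C(X)$ into a unital simple
$C^*$-algebra $A$. One would like to decide from invariants whether they are
approximately unitarily equivalent. The question goes back to Brown, Douglas
and Fillmore (\cite{BDF}), who treated the Calkin algebra. Dadarlat (\cite{D})
answered it for purely infinite $A$, where the invariant is $KL$. In the
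stably finite case traces are needed too. Gong and Lin (\cite{GL1}) showed
that $KL$ and the trace suffice when $A$ has real rank zero, stable rank one,
weakly unperforated $K_0$ and a unique quasitrace. Lin
(\cite[Theorems 3.3 and 3.4]{L}) allowed an arbitrary trace simplex when $A$
has tracial rank zero, and applied the result to minimal homeomorphisms and
to the Rokhlin property. Ng and Winter (\cite{NW}) treated path connected $X$
and nuclear $\mathcal Z$-stable $A$ of real rank zero. Our purpose is to give
a simpler proof of Lin's classification theorem.

The closest earlier work is Matui's simplification (\cite[Section 4]{M}) of
Lin's argument. Both proofs first treat one trace, by partitioning $X$ into
sets with null boundaries. They then compress the maps into a large finite
dimensional subalgebra of $A$ and treat each matrix summand separately. What
remains is a pair of almost multiplicative maps into a small corner. For
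these they quote the stable uniqueness theorem of Gong and Lin
(\cite[Theorem 3.1]{GL2}), which bounds the number of point evaluations to be
added, uniformly in the maps and the target.

There is also the abstract method of \cite{S} and \cite{CGSTW}. It combines
classification modulo the trace-kernel ideal, reduction to separable
subextensions, the Elliott--Kucerovsky absorption theorem and a
$KK$-uniqueness theorem. In those papers the last step needs UHF- or
$\mathcal Z$-stability, which tracial rank zero does not imply (\cite{NiW}).
Hua and White (\cite{HW}) removed this need for ultraproducts of finite
factors, and Szab\'o (\cite{Sz}) proved $KK$-uniqueness in general.

The proof below quotes no stable uniqueness, absorption or classification
theorem. We pass to an ultraproduct once. There we show that two homomorphisms
with the same traces are \emph{exactly} conjugate outside a projection $e$ of
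trace zero (Lemma \ref{Lmatch}). For this it is enough to match a fixed
fraction of every trace and then repeat, and such a fraction can be collected
greedily from overlapping cubes. So no partition of $X$ has to be adapted to a
trace, and all traces are treated together. The maps left in the corner of $e$
are homomorphisms, to which Kasparov's description of $KK$ by operator
homotopy applies directly. Since $e$ has trace zero, its complement has room
for infinitely many copies of it, and no multiplicities have to be counted.

Lemma \ref{Lmatch} is the step that we believe to be new. The plan of
splitting off a large common summand is that of \cite{GL1}, \cite{L} and
\cite{M}, and the emphasis on trace-zero differences is that of \cite{S}.
Exhausting traces by a geometric series is familiar from Winter's work
(\cite{W}). An orthogonal packing of projections in real rank zero, with
uniform control of the lost trace, is used in \cite{O} to obtain uniform
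property $\Gamma$. Lemmas \ref{LK} and \ref{LKK} are known in substance. We
prove them in full and give their sources where they occur.

Section 2 fixes notation and states the standard results that we use.
Section 3 states the theorems, and Section 4 proves them.

\section{Notation}

(1) $T(A)$ denotes the tracial states of $A$, extended to matrices without
normalization. For projections, $p\sim q$ and $p\precsim q$ denote
Murray--von Neumann equivalence and subequivalence. For maps $\phi,\psi$ into
a unital algebra we write $\phi\sim_\ep\psi$ on $\cF$ if some unitary $u$
satisfies $\|u\phi(f)u^*-\psi(f)\|<\ep$ for all $f\in\cF$.

\medskip
(2) Let $\cR$ be the class of unital simple $C^*$-algebras $A$ with real rank
zero, stable rank one and $T(A)\ne\emptyset$ that have strict comparison of
projections: if $p,q$ are projections in matrices over $A$ and
$\tau(p)<\tau(q)$ for all $\tau\in T(A)$, then $p\precsim q$. Every unital
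simple $C^*$-algebra of tracial rank zero is in $\cR$
(\cite[Chapter 3]{Lbook}).

Let $A\in\cR$, let $e\in A$ be a nonzero projection, and put $B=M_r(eAe)$. We
use the following facts.
\begin{itemize}
\item[(a)] $B$ has real rank zero (\cite{BP}). Projections over $A$ with the
same class in $K_0(A)$ are equivalent (\cite[Section 6.5]{Bl}). The map
$U(B)/U_0(B)\to K_1(A)$ is bijective (\cite{R}).
\item[(b)] The unitaries with finite spectrum are dense in $U_0(B)$
(\cite{Lexp}). Hence each element of $U_0(B)$ is $\exp(ia)\exp(ib)$ with $a,b$
self-adjoint of norm at most $\pi$.
\item[(c)] If $A$ is infinite dimensional, the image of $K_0(A)$ is dense in
$\mathrm{Aff}(T(A))$ (\cite[Theorem 6.9.3]{Bl}).
\item[(d)] If $y\in K_0(A)$ and $0<\tau(y)<\tau(q)$ for all $\tau$, then $y$
is the class of a subprojection of $q$. This follows by applying strict
comparison twice.
\end{itemize}

(3) $\uK(B)$ is the direct sum of the groups $K_i(B)$ and $K_i(B;\Z/k)$, for
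$i=0,1$ and $k\ge2$. It commutes with inductive limits, and there are natural
exact sequences
\begin{equation}\label{eBock}
K_i(B)\xrightarrow{\ k\ }K_i(B)\longrightarrow K_i(B;\Z/k)
\longrightarrow K_{1-i}(B).
\end{equation}
Let $X$ be a compact metric space and let $B$ be $\sigma$-unital. By the
universal multicoefficient theorem (\cite{DL}), the kernel of
$KK(C(X),B)\to\mathrm{Hom}(\uK(C(X)),\uK(B))$ is the group
$\mathrm{Pext}(K_*(C(X)),K_{*+1}(B))$. The quotient by this kernel is
$KL(C(X),B)$. So two homomorphisms agree in $KL$ exactly when they agree on
$\uK$. If $X$ is a finite CW complex, then $\mathrm{Pext}$ vanishes, and such
homomorphisms agree in $KK$.

\medskip
(4) A unital completely positive map $\phi:C(X)\to A$ is called
$\cG$-$\delta$-multiplicative when $\|\phi(fg)-\phi(f)\phi(g)\|<\delta$ for
$f,g\in\cG$. Represent each element of the countable group $\uK(C(X))$ by
fixed projections. Given a finite set $\cP\subset\uK(C(X))$, a sufficiently
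multiplicative $\phi$ sends the corresponding projections close to
projections, and so defines $[\phi]|_{\cP}:\cP\to\uK(A)$. Whenever this symbol
appears, $\cG$ and $\delta$ are chosen so that it is defined.

\medskip
(5) For a unital $C^*$-algebra $D$, let $H_D$ be the standard Hilbert module.
We use two theorems of Kasparov. First, $E\oplus H_D\cong H_D$ for every
countably generated Hilbert $D$-module $E$ (\cite{K}). Second, if $C$ is
separable and a Kasparov module represents $0$ in $KK(C,D)$, then its sum with
some degenerate module is operator homotopic to a degenerate module
(\cite[17.2.2 and 18.5.3]{Bl}). In an operator homotopy the module and the
representation stay fixed, and the operator moves continuously in norm.

\medskip
(6) Fix a free ultrafilter $\omega$ on $\mathbb N$. Given $A_n\in\cR$, let
$Q=\prod_\omega A_n$ be the norm ultraproduct. Projections and unitaries of
$Q$ lift to sequences of projections and unitaries, and we always choose such
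lifts. Let $T_\omega$ be the set of traces $(a_n)\mapsto\lim_\omega\tau_n(a_n)$
with $\tau_n\in T(A_n)$. \emph{A relation in $Q$ involving $\tau$ is asserted
for every $\tau\in T_\omega$.} For self-adjoint $a=(a_n)$,
\begin{equation}\label{emax}
\max_{\tau\in T_\omega}\tau(a)=\lim_\omega\max_{\tau\in T(A_n)}\tau(a_n).
\end{equation}

We use the usual \emph{diagonal argument}. Consider finitely many conditions
on a contraction $w\in Q$, each of the form $P(w)=0$ or $\tau(P(w))\le0$. Here
$P$ is a $*$-polynomial with coefficients in $Q$, self-adjoint in the second
case. If for each $k$ some contraction $w^{(k)}$ satisfies them with error
less than $1/k$, then some $w$ satisfies them exactly. Indeed, by
\eqref{emax} the errors can be measured in coordinates. Take $w_n=w^{(k)}_n$
for the largest $k\le n$ such that $w_n^{(k)}$ has error less than $1/k$, and
$w_n=0$ if there is none.

\medskip
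(7) $Q$ is the inductive limit of the algebras $\prod_{n\in S}A_n$,
$S\in\omega$. So the coordinate maps induce a homomorphism
\[
\kappa:\uK(Q)\to\prod\nolimits_\omega\uK(A_n)
\]
into the algebraic ultraproduct. If unital completely positive maps
$\phi_n:C(X)\to A_n$ are asymptotically multiplicative, they define a
homomorphism $\phi:C(X)\to Q$, and $\kappa(\phi_*(z))=([\phi_n](z))_n$. This
is because the images of a projection under the $\phi_n$, corrected by
functional calculus, lift its image under $\phi$.

\section{The main results}

By (2), the next two theorems contain Theorems 3.3 and 3.4 of \cite{L},
respectively.

\begin{thm}\label{T1}
Let $X$ be a compact metric space, let $A\in\cR$, and let $h_1:C(X)\to A$ be a
unital monomorphism. Given $\ep>0$ and a finite set $\cF\subset C(X)$, there
are $\delta>0$ and a finite set $\cG\subset C(X)$ with the following property.
If a unital homomorphism $h_2:C(X)\to A$ satisfies $[h_1]=[h_2]$ in
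$KL(C(X),A)$ and
\[
|\tau(h_1(g))-\tau(h_2(g))|<\delta\qquad(g\in\cG,\ \tau\in T(A)),
\]
then $h_1\sim_\ep h_2$ on $\cF$.
\end{thm}

\begin{thm}\label{T2}
Let $X$ be a compact metric space and let $A\in\cR$. For unital monomorphisms
$h_1,h_2:C(X)\to A$ the following are equivalent:

{\rm(i)} $h_1$ and $h_2$ are approximately unitarily equivalent;

{\rm(ii)} $[h_1]=[h_2]$ in $KL(C(X),A)$, and $\tau\circ h_1=\tau\circ h_2$ for
all $\tau\in T(A)$.
\end{thm}

Both follow from Theorem \ref{Tapp}, a version for almost multiplicative maps.
It contains Theorem 4.6 of \cite{L}, on which the application to the Rokhlin
property rests (see Remark \ref{Rem}).

\section{Maps from $C(X)$ into ultraproducts}

Throughout, $Q$ is as in (6). We begin with three elementary operations on its
projections.

\begin{Lem}\label{Lproj}
Let $p,q\in Q$ be projections.

{\rm(i)} For self-adjoint $a\in pQp$ and $t\in\R$ there is a projection
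$r\le p$ commuting with $a$ such that $ar\le tr$ and $a(p-r)\ge t(p-r)$. We
say that $r$ cuts $a$ at $t$.

{\rm(ii)} For $a\in Q$ there is a projection $p'\le p$ with $qap'=0$ and
$\tau(p-p')\le\tau(q)$.

{\rm(iii)} If $\tau(p)<\tau(q)$, then $p\precsim q$. If $\tau(p)\le\tau(q)$,
there is a partial isometry $v\in qQp$ with $\tau(v^*v)=\tau(p)$.
\end{Lem}

\begin{proof}
(i) Lift $a$ to self-adjoint elements $a_n\in p_nA_np_n$ with finite spectrum,
and take their spectral projections in $p_nA_np_n$ for $(-\infty,t]$.

(ii) Put $b_n=p_na_n^*q_na_np_n$. Choose a self-adjoint $c_n\in p_nA_np_n$
with finite spectrum and $\|b_n-c_n\|<1/n$, and let $s_n$ be its spectral
projection for $[1/n,\infty)$. Then $s_nb_ns_n$ is invertible in $s_nA_ns_n$,
so the polar decomposition of $q_na_ns_n$ gives $s_n\precsim q_n$. Also
$\|q_na_n(p_n-s_n)\|^2\le2/n$. Take $p'=(p_n-s_n)_n$.

(iii) The first assertion follows from \eqref{emax} and strict comparison. For
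the second, \eqref{emax} gives $\gamma_n>0$ with $\lim_\omega\gamma_n=0$ and
$\tau(p_n)<\tau(q_n)+\gamma_n$ on $T(A_n)$. When $\gamma_n<1/2$ there is a
projection $r_n\in A_n$ with $p_n\precsim q_n\oplus r_n$ and
$\tau(r_n)<2\gamma_n$ on $T(A_n)$. In a matrix algebra one counts ranks, and
otherwise (2c) and (2d) give $r_n$ with $\gamma_n<\tau(r_n)<2\gamma_n$.

We obtain a projection $r\in Q$ with $\tau(r)=0$, and elements $x\in qQp$ and
$y\in rQp$ with $x^*x+y^*y=p$. By (ii) there is $p'\le p$ with $yp'=ryp'=0$
and $\tau(p')=\tau(p)$. Take $v=xp'$.
\end{proof}

The next lemma is the main step. An \emph{intertwiner} for homomorphisms
$\phi,\psi:C(X)\to Q$, unital or not, is a partial isometry
$v\in\psi(1)Q\phi(1)$ with $v\phi(f)=\psi(f)v$ for all $f$. Then $v^*v$
commutes with the range of $\phi$, and $vv^*$ with that of $\psi$.

\begin{Lem}\label{Lmatch}
Let $X\subset\R^d$ be compact, and let $\phi,\psi:C(X)\to Q$ be homomorphisms
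with $\tau\circ\phi=\tau\circ\psi$. Then there is an intertwiner $v$ with
$\tau(v^*v)=\tau(\phi(1))$.
\end{Lem}

\begin{proof}
Put $c=1/(2\cdot9^d)$. It suffices to find, for every such pair, an
intertwiner $w$ with
\begin{equation}\label{efrac}
\tau(w^*w)\ge c\,\tau(\phi(1)).
\end{equation}
Indeed, $\tau(w^*w\phi(f))=\tau(ww^*\psi(f))$, so the homomorphisms
$(1-w^*w)\phi$ and $(1-ww^*)\psi$ again have the same traces. Repeating $k$
times and adding the intertwiners, we get an intertwiner $v$ with
$\tau(\phi(1)-v^*v)\le(1-c)^k$. The diagonal argument then finishes the proof,
since intertwining need only be tested on the $d$ coordinate functions.

Give $\R^d$ the maximum norm and fix $\eta>0$. Let $z_1,\dots,z_N$ be the
points of $\eta\Z^d$ within distance $\eta$ of $X$, and put
$\ell_j(x)=\|x-z_j\|$. Let $p_j\le\phi(1)$ cut $\phi(\ell_j)$ at $\eta$, and
let $q_j\le\psi(1)$ cut $\psi(\ell_j)$ at $2\eta$. Take a continuous
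$g:\R\to[0,1]$ equal to $1$ on $(-\infty,\eta]$ and to $0$ on
$[2\eta,\infty)$. Then
\[
\phi(g(2\ell_j))\le p_j\le\phi(g(\ell_j))\quad\text{and}\quad
\psi(g(\ell_j))\le q_j .
\]
Every point of $X$ is within $\eta/2$ of some $z_j$, so
$\sum_jg(2\ell_j)\ge1$. Hence
\begin{equation}\label{ecover}
\tau(p_j)\le\tau(q_j)\quad\text{and}\quad\sum_j\tau(p_j)\ge\tau(\phi(1)).
\end{equation}

Let $I_j=\{i:\|z_i-z_j\|<5\eta\}$. Each index belongs to at most $9^d$ of
these sets. Let $k_j$ be a continuous function of $\ell_j$ which is $1$ for
$\ell_j\le2\eta$ and $0$ for $\ell_j\ge5\eta/2$. Then
\begin{equation}\label{elocal}
\phi(k_j)p_j=p_j,\qquad\psi(k_j)q_j=q_j,\qquad k_ik_j=0\ \text{ for }i\notin I_j.
\end{equation}

We now choose partial isometries $w_j\in q_jQp_j$, one after another, with
mutually orthogonal initial projections and mutually orthogonal final
projections. At stage $j$, by \eqref{elocal}, we need only avoid the
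projections
\[
r=\sum_{i\in I_j,\ i<j}w_i^*w_i\quad\text{and}\quad
r'=\sum_{i\in I_j,\ i<j}w_iw_i^* ,
\]
which have the same traces. Lemma \ref{Lproj}(iii) gives a partial isometry
$v_j\in q_jQp_j$ with $\tau(v_j^*v_j)=\tau(p_j)$. Two applications of Lemma
\ref{Lproj}(ii) give a projection $p'\le v_j^*v_j$ with
\[
rp'=0,\qquad r'v_jp'=0,\qquad\tau(p')\ge\tau(p_j)-2\tau(r).
\]
Put $w_j=v_jp'$. When all stages are complete, $w=\sum_jw_j$ is a partial
isometry in $\psi(1)Q\phi(1)$, and
\[
\tau(p_j)\le2\sum_{i\in I_j}\tau(w_i^*w_i)\qquad(1\le j\le N).
\]
Summing over $j$ and using \eqref{ecover} gives \eqref{efrac}.

Finally, let $t$ be a coordinate function. Then
$w\phi(t)-\psi(t)w=\sum_jy_j$, where
\[
y_j=w_j\phi(t-t(z_j))-\psi(t-t(z_j))w_j .
\]
Since $|t-t(z_j)|\le\ell_j$, we have $\|y_j\|\le3\eta$. Since
$y_j=\psi(k_j)y_j\phi(k_j)$, we have $y_i^*y_j=y_iy_j^*=0$ for $i\notin I_j$.
Sorting the $z_j$ into their $5^d$ classes modulo $5\eta\Z^d$, we obtain
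\[
\|w\phi(t)-\psi(t)w\|\le3\cdot5^d\eta .
\]
The constant $c$ does not depend on $\eta$. So the diagonal argument gives an
intertwiner satisfying \eqref{efrac}.
\end{proof}

We next check that passing to a corner loses no $K$-theory. Computations of
this kind for products are due to Gong and Lin (\cite{GL2}) and to Dadarlat
and Eilers (\cite{DE2}).

\begin{Lem}\label{LK}
For every nonzero projection $e\in Q$, the composition
\[
\uK(eQe)\longrightarrow\uK(Q)\xrightarrow{\ \kappa\ }
\prod\nolimits_\omega\uK(A_n)
\]
is injective.
\end{Lem}

\begin{proof}
Lift $e$ to nonzero projections $e_n$. For $S\in\omega$ put
$E=\prod_{n\in S}e_nA_ne_n$. Inductive limits preserve injectivity, so it
suffices to show that $\uK(E)\to\prod_{n\in S}\uK(A_n)$ is injective.

On $K_1$ this map is bijective. It is surjective by (2a). If a unitary in
$M_r(E)$ has trivial class in each coordinate, it is a product of two
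exponentials by (2a) and (2b).

Let $x=[p]-[q]\in K_0(E)$, with $p,q\in M_r(E)$. If all its coordinates $x_n$
vanish, then $p_n\sim q_n$ for all $n$, so $x=0$. Suppose instead that
$x_n=ky_n$ for all $n$, where $k\ge2$ and $y_n\in K_0(A_n)$. Then
$|\tau(y_n)|\le r\tau(e_n)$ on $T(A_n)$. By (2d), $y_n+(r+1)[e_n]$ is the
class of a projection in $M_{2r+2}(e_nA_ne_n)$. Hence $(y_n)$ comes from some
$y\in K_0(E)$, and $x=ky$.

Thus, for $i=0,1$, an element of $K_i(E)$ is zero, or divisible by $k$, as
soon as all its coordinates are. Now let $z\in K_i(E;\Z/k)$ vanish in every
coordinate, and use \eqref{eBock}. The image of $z$ in $K_{1-i}(E)$ is zero,
so $z$ comes from some $x\in K_i(E)$. All coordinates of $x$ are divisible by
$k$. Hence so is $x$, and $z=0$.
\end{proof}

The following lemma is the part of the Dadarlat--Eilers theorem (\cite{DE1})
that we need. The use of quasicentral approximate units to shorten its proof
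is an idea of Gabe and Szab\'o (\cite{GS}). We write $\cL$ and $\cJ$ for the
adjointable and the compact operators on $D\oplus H_D$.

\begin{Lem}\label{LKK}
Let $Y$ be a compact metric space, and let $\phi_0,\psi_0:C(Y)\to D$ be unital
homomorphisms with the same class in $KK(C(Y),D)$. Then there are a unital
representation $\pi$ of $C(Y)$ on $H_D$ and a net of unitaries
$u_\lambda\in1+\cJ$ such that $\Phi=\phi_0\oplus\pi$ and
$\Psi=\psi_0\oplus\pi$ satisfy
\[
\|u_\lambda\Phi(f)u_\lambda^*-\Psi(f)\|\to0\qquad(f\in C(Y)).
\]
\end{Lem}

\begin{proof}
Apply (5) to the Kasparov module $(D\oplus D,\phi_0\oplus\psi_0,0)$, whose
second summand is odd, and compress everything by the image of $1\in C(Y)$.
The operator of the added degenerate module is now a unitary, which identifies
its even and odd parts with a single unital representation $\pi$. After adding
to both parts a point evaluation acting on $H_D$, we may assume that $\pi$ acts
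on $H_D$. The even-to-odd corner of the operator homotopy is then a norm
continuous path $T_t$ in
\[
\cN=\{T\in\cL:[T,\Phi(f)]\in\cJ\text{ for all }f\}.
\]
Here we used $\Phi(f)-\Psi(f)\in\cJ$. Each $T_t$ is unitary modulo $\cJ$, and
$T_0=0\oplus1\in1+\cJ$. Since the final module is degenerate, $T_1$ is a
unitary with $T_1\Phi(f)T_1^*=\Psi(f)$. The image of $T_1$ lies in
$U_0(\cN/\cJ)$, so
\[
T_1=w\exp(ia_1)\cdots\exp(ia_r)
\]
for some self-adjoint $a_j\in\cN$ and some unitary $w\in1+\cJ$.

Let $(k_\lambda)$ be an approximate unit of $\cJ$ that is quasicentral in
$\cL$, and put $B=\Phi(C(Y))+\cJ$. For $a\in\cN$ and $b\in B$ we have
$[a,b]\in\cJ$, and therefore
\[
[k_\lambda ak_\lambda,b]
=k_\lambda[a,b]k_\lambda+[k_\lambda,b]ak_\lambda+k_\lambda a[k_\lambda,b]
\longrightarrow[a,b].
\]
So the derivations $i[k_\lambda a_jk_\lambda,\cdot\,]$ of $B$ are uniformly
bounded and converge pointwise to $i[a_j,\cdot\,]$. Their exponentials then
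converge pointwise too. Hence the unitaries
\[
u_\lambda=w\exp(ik_\lambda a_1k_\lambda)\cdots\exp(ik_\lambda a_rk_\lambda)
\in1+\cJ
\]
satisfy $u_\lambda bu_\lambda^*\to T_1bT_1^*$ for all $b\in B$.
\end{proof}

\begin{thm}\label{Tapp}
Let $X$ be a compact metric space, let $\cF\subset C(X)$ be finite, and let
$\ep,\sigma>0$. Let $x_1,\dots,x_m\in X$ be such that the sets
\[
U_i=\{x:|f(x)-f(x_i)|<\ep/8\text{ for all }f\in\cF\}
\]
cover $X$. Let $b_1,\dots,b_m\in C(X)_+$ be mutually orthogonal, with $b_i=0$
outside $U_i$. Then there are $\delta>0$ and finite sets $\cG\subset C(X)$ and
$\cP\subset\uK(C(X))$ with the following property.

Let $A\in\cR$, and let $\phi,\psi:C(X)\to A$ be $\cG$-$\delta$-multiplicative
unital completely positive maps such that
\[
[\phi]|_{\cP}=[\psi]|_{\cP},\qquad
|\tau(\phi(g))-\tau(\psi(g))|<\delta,\qquad\tau(\phi(b_i))\ge\sigma
\]
for all $g\in\cG$, all $\tau\in T(A)$ and all $i$. Then $\phi\sim_\ep\psi$ on
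$\cF$.
\end{thm}

\begin{proof}
Suppose not. Take counterexamples $\phi_n,\psi_n:C(X)\to A_n$ for
$\delta_n\to0$, for increasing sets $\cG_n$ with dense union, and for
increasing sets $\cP_n$ with union $\uK(C(X))$. They define unital
homomorphisms $\phi,\psi:C(X)\to Q$ with
\[
\kappa\circ\phi_*=\kappa\circ\psi_*,\qquad\tau\circ\phi=\tau\circ\psi,\qquad
\tau(\phi(b_i))\ge\sigma .
\]
We show from these relations that $\phi\sim_\ep\psi$ on $\cF$. Lifting the
unitary then gives a contradiction.

By restricting to the unital $C^*$-subalgebra generated by $\cF$ and the
$b_i$, we may assume that $X\subset\R^d$. Extend each $f\in\cF$ continuously
to $\R^d$, and enlarge $\cF$ to contain the complex conjugates of these
functions. The formula for $U_i$ now defines an open subset of $\R^d$. Choose
a finite union $Y$ of closed cubes of a fine grid with
$X\subset Y\subset\bigcup_iU_i$, and a partition of unity $g_1,\dots,g_m$ on
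$Y$ subordinate to the $U_i$. We also regard $\phi$ and $\psi$ as maps on
$C(Y)$, by restriction of functions.

\medskip
\emph{Step 1: reduction to a corner of trace zero.}
Take $v$ from Lemma \ref{Lmatch} and put $e=1-v^*v$, so that $\tau(e)=0$.
Applying (2a) in coordinates gives $1-v^*v\sim1-vv^*$, so $v$ extends to a
unitary $\tilde v$. Replace $\psi$ by $\tilde v^*\psi(\cdot)\tilde v$. Then
$e$ commutes with the ranges of both maps, and
\begin{equation}\label{eagree}
(1-e)\phi=(1-e)\psi .
\end{equation}
If $e=0$ we are done. Otherwise put $D=eQe$, $\phi_0=e\phi$ and
$\psi_0=e\psi$. Subtract the common summand \eqref{eagree} from
$\kappa\circ\phi_*=\kappa\circ\psi_*$ and apply Lemma \ref{LK}. This shows
that $\phi_0$ and $\psi_0$ induce the same map into $\uK(D)$. Since $Y$ is a
finite CW complex, they agree in $KK(C(Y),D)$ by (3). Let $\pi$, $\Phi$,
$\Psi$ and $u_\lambda$ be given by Lemma \ref{LKK}.

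\medskip
\emph{Step 2: placing $\pi$ under $1-e$.}
The elements $c_i=(1-e)\phi(b_i)$ are positive and mutually orthogonal, and
$\tau(c_i)\ge\sigma$. Let $1-p_i$ cut $c_i$ at $\sigma/2$. Then
\[
(\sigma/2)p_i\le c_i\le\sigma/2+\|c_i\|p_i .
\]
So $p_i\in\overline{c_iQc_i}$ and $\tau(p_i)>0$. Removing copies of $e$ from
$p_i$ does not change its traces. Hence repeated use of Lemma
\ref{Lproj}(iii) gives partial isometries $s_{i,1},s_{i,2},\dots$ in $p_iQe$
with initial projection $e$ and mutually orthogonal ranges.

Represent $Q$ faithfully and unitally on a Hilbert space $H$, and put
$H'=\bigoplus_{n\ge1}eH$. Then $\pi$ acts on $H'$, and $\cL$ acts on
$eH\oplus H'$. The rows $s_i=(s_{i,1},s_{i,2},\dots)$ are isometries from $H'$
into the mutually orthogonal subspaces $p_iH$ of $(1-e)H$. As in the proof of
Voiculescu's theorem (see \cite{K}), we form the isometry
\[
V=\sum_is_i\,\pi(g_i^{1/2}):H'\to(1-e)H .
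\]
For $f\in\cF$,
\[
\phi(f)V-V\pi(f)=\sum_i\phi(f-f(x_i))\,s_i\,\pi(g_i^{1/2})
+\sum_is_i\,\pi\big((f(x_i)-f)g_i^{1/2}\big).
\]
The range of $s_i$ lies in $\overline{\phi(b_i)H}$. These subspaces are
mutually orthogonal and invariant under $\phi$, and $\phi(f-f(x_i))$ has norm
at most $\ep/8$ on the $i$-th one. Since $\sum_ig_i=1$, the first sum has norm
at most $\ep/8$. The second has norm at most
$\|\sum_i|f-f(x_i)|^2g_i\|^{1/2}<\ep/8$. Therefore
\begin{equation}\label{etheta}
\theta:=\max_{f\in\cF}\|\phi(f)V-V\pi(f)\|<\ep/4 .
\end{equation}

\emph{Step 3: the unitary.}
Define an isometry $W:eH\oplus H'\to H$ by $W(\xi,\zeta)=\xi+V\zeta$. We claim
that $W\cJ W^*\subset Q$. The operator $W$ is a finite sum of products $Sa$,
where $a\in\cL$ and $S$ is a bounded row with entries in $Qe$. For two such
rows, $S_1kS_2^*\in Q$ when $k$ is a finite matrix over $D$, and hence for all
$k\in\cJ$. Since $\cJ$ is an ideal of $\cL$, the claim follows. Thus
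\[
z_\lambda=1+W(u_\lambda-1)W^*
\]
is a unitary of $Q$.

Let $f\in\cF$. By \eqref{eagree}, we have
$\phi(f)-\psi(f)=W(\Phi(f)-\Psi(f))W^*$. So
\[
z_\lambda\phi(f)-\psi(f)z_\lambda
=W(\Phi(f)-\Psi(f))W^*+W(u_\lambda-1)W^*\phi(f)-\psi(f)W(u_\lambda-1)W^* .
\]
By \eqref{eagree} and \eqref{etheta}, applied to $\bar f$ and to $f$,
\[
\|W^*\phi(f)-\Phi(f)W^*\|\le\theta\quad\text{and}\quad
\|\psi(f)W-W\Psi(f)\|\le\theta .
\]
Each of these two substitutions costs at most $2\theta$, and together they turn
the right-hand side above into $W(u_\lambda\Phi(f)-\Psi(f)u_\lambda)W^*$. Hence
\[
\|z_\lambda\phi(f)-\psi(f)z_\lambda\|
\le4\theta+\|u_\lambda\Phi(f)-\Psi(f)u_\lambda\| .
\]
For large $\lambda$ this is less than $\ep$ for all $f\in\cF$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T1}}

\begin{proof}
By compactness there are distinct points $x_1,\dots,x_m$ for which the sets
$U_i$ of Theorem \ref{Tapp} cover $X$. Choose nonzero $b_i\in C(X)_+$
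supported in disjoint neighborhoods of the $x_i$, the $i$-th contained in
$U_i$. Every trace of $A$ is faithful, $h_1$ is injective and $T(A)$ is
compact. Hence
\[
\sigma=\min\{\tau(h_1(b_i)):\tau\in T(A),\ 1\le i\le m\}>0 .
\]
Take $\delta$, $\cG$ and $\cP$ from Theorem \ref{Tapp}. Equality in $KL$ gives
$[h_1]|_{\cP}=[h_2]|_{\cP}$, so that theorem applies to $\phi=h_1$ and
$\psi=h_2$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T2}}

\begin{proof}
Theorem \ref{T1} shows that (ii) implies (i). Conversely, approximately
unitarily equivalent homomorphisms agree on traces by continuity. They agree
on $\uK$ because close projections are equivalent. By (3) they agree in $KL$.
\end{proof}

\begin{Remark}\label{Rem}
Theorem 4.6 of \cite{L} expresses the lower bound on traces through measures.
There $\eta>0$ is such that $|f(x)-f(y)|<\ep/8$ for $f\in\cF$ whenever
$\mathrm{dist}(x,y)<\eta$. The open balls of radius $\eta/2$ about
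$x_1,\dots,x_m$ cover $X$. For some integer $s\ge1$, the concentric open balls
$O_i$ of radius $\eta/2s$ are disjoint, and each has mass greater than
$\sigma\eta$ for the measures given by the states $\tau\circ\phi$.

To deduce that version, keep a maximal subfamily of the $O_i$ with disjoint
closures. If $s=1$, the $O_i$ partition $X$, so they are closed and all are
kept. If $s\ge2$, each discarded center is within $\eta/2$ of a kept one. In
both cases the open balls of radius $\eta$ about the kept centers cover $X$.
Choose mutually orthogonal $b_i\ge0$ vanishing outside these balls, with
$b_i=1$ on $\overline{O_i}$. Then $\tau(\phi(b_i))>\sigma\eta$, and Theorem
\ref{Tapp} applies with the same $\ep$.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{Bl} B. Blackadar, {\em $K$-Theory for Operator Algebras}, 2nd ed.,
Cambridge University Press, 1998.

\bibitem{BDF} L. G. Brown, R. G. Douglas and P. A. Fillmore, {\em Extensions
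of $C^*$-algebras and $K$-homology}, Ann. of Math. {\bf 105} (1977).

\bibitem{BP} L. G. Brown and G. K. Pedersen, {\em $C^*$-algebras of real rank
zero}, J. Funct. Anal. {\bf 99} (1991).

\bibitem{CGSTW} J. R. Carri\'on, J. Gabe, C. Schafhauser, A. Tikuisis and
S. White, {\em Classifying $*$-homomorphisms I: Unital simple nuclear
$C^*$-algebras}, arXiv:2307.06480.

\bibitem{D} M. Dadarlat, {\em Approximately unitarily equivalent morphisms and
inductive limit $C^*$-algebras}, $K$-Theory {\bf 9} (1995).

\bibitem{DE1} M. Dadarlat and S. Eilers, {\em Asymptotic unitary equivalence
in $KK$-theory}, $K$-Theory {\bf 23} (2001).

\bibitem{DE2} M. Dadarlat and S. Eilers, {\em On the classification of nuclear
$C^*$-algebras}, Proc. London Math. Soc. {\bf 85} (2002).

\bibitem{DL} M. Dadarlat and T. A. Loring, {\em A universal multicoefficient
theorem for the Kasparov groups}, Duke Math. J. {\bf 84} (1996).

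\bibitem{GS} J. Gabe and G. Szab\'o, {\em The stable uniqueness theorem for
equivariant Kasparov theory}, arXiv:2202.09809.

\bibitem{GL1} G. Gong and H. Lin, {\em Classification of homomorphisms from
$C(X)$ to simple $C^*$-algebras of real rank zero}, Acta Math. Sin. (Engl.
Ser.) {\bf 16} (2000).

\bibitem{GL2} G. Gong and H. Lin, {\em Almost multiplicative morphisms and
$K$-theory}, Internat. J. Math. {\bf 11} (2000).

\bibitem{HW} S. Hua and S. White, {\em Uniqueness for embeddings of nuclear
$C^*$-algebras into type II$_1$ factors}, arXiv:2601.08779.

\bibitem{K} G. G. Kasparov, {\em Hilbert $C^*$-modules: theorems of
Stinespring and Voiculescu}, J. Operator Theory {\bf 4} (1980).

\bibitem{Lexp} H. Lin, {\em Exponential rank of $C^*$-algebras with real rank
zero and the Brown--Pedersen conjectures}, J. Funct. Anal. {\bf 114} (1993).

\bibitem{Lbook} H. Lin, {\em An Introduction to the Classification of Amenable
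$C^*$-Algebras}, World Scientific, 2001.

\bibitem{L} H. Lin, {\em Classification of homomorphisms and dynamical
systems}, Trans. Amer. Math. Soc. {\bf 359} (2007), 859--895;
arXiv:math/0404018.

\bibitem{M} H. Matui, {\em Classification of homomorphisms into simple
$\mathcal Z$-stable $C^*$-algebras}, J. Funct. Anal. {\bf 260} (2011);
arXiv:1002.4790.

\bibitem{NW} P. W. Ng and W. Winter, {\em Commutative $C^*$-subalgebras of
simple stably finite $C^*$-algebras with real rank zero}, Indiana Univ. Math.
J. {\bf 57} (2008); arXiv:math/0701035.

\bibitem{NiW} Z. Niu and Q. Wang, {\em A tracially AF algebra which is not
$\mathcal Z$-absorbing}, arXiv:1902.03325.

\bibitem{O} OpenAI, {\em Tracial projection methods and uniform property
$\Gamma$}, preprint, September 2026, github.com/openai/math.

\bibitem{R} M. A. Rieffel, {\em The homotopy groups of the unitary groups of
non-commutative tori}, J. Operator Theory {\bf 17} (1987).

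\bibitem{S} C. Schafhauser, {\em Subalgebras of simple AF-algebras}, Ann. of
Math. {\bf 192} (2020); arXiv:1807.07381.

\bibitem{Sz} G. Szab\'o, {\em The uniqueness theorem for Kasparov theory},
arXiv:2601.23029.

\bibitem{W} W. Winter, {\em On the classification of simple
$\mathcal Z$-stable $C^*$-algebras with real rank zero and finite
decomposition rank}, J. London Math. Soc. {\bf 74} (2006).

\end{thebibliography}

\end{document}
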